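\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\liea}[1]{\mathfrak{#1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{defn}{Definition}

\begin{document}

\title[The Deligne--Simpson problem for symplectic groups]
{The multiplicative Deligne--Simpson problem for symplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Deligne--Simpson problem asks which conjugacy classes
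$C_1,\dots,C_k$ contain an irreducible tuple with product one.
Its answer is known for the general linear group.

We solve the problem for $\Sp_{2n}(\CC)$ when $-1$ is not an
eigenvalue, apart from an explicit borderline family in which the
expected number of moduli is at most four. We also solve it when
three of the classes have no eigenvalue $\pm1$ and the others are
arbitrary. No genericity or semisimplicity is assumed. In these
cases there is an irreducible solution in $\Sp_{2n}$ if and only if
there is one in $\GL_{2n}$. Examples show that this equivalence
fails in general.
\end{abstract}

\maketitle

\section*{Introduction}

Our aim is to decide when the equation
\[
A_1A_2\cdots A_k=1,\qquad A_j\in C_j,
\]
has an irreducible solution, where $C_1,\dots,C_k$ are conjugacy
classes of a complex symplectic group $\Sp(V)$. Irreducible means
that the $A_j$ have no common invariant subspace other than $0$
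and $V$.

For $\GL(V)$ this is the Deligne--Simpson problem, see
\cite{si,ko}. Crawley-Boevey conjectured an answer in terms of a
Kac--Moody root system. He proved with Shaw \cite{cs} that his
condition is sufficient. Necessity was proved recently by
Crawley-Boevey and Hubery \cite{ch} and by Shu \cite{sh}.
Hennecart \cite{he} gave another proof, and he lists the extension
to other reductive groups as a problem.

For those groups, the results we know of concern special
situations. Rigid symplectic tuples were constructed by Dettweiler
and Reiter \cite{dr} and, for $\Sp_4$, by Bogner and Reiter
\cite{br}. Point counts apply to certain regular classes \cite{knp},
and generic eigenvalues in the Lie algebra are considered in
\cite{na}. Lennen \cite{le} gives dimension bounds for the moduli
spaces when $k=3$. The isoclinic problem solved in \cite{jy,kw}
concerns an irregular singularity and is a different question.

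The main difficulty comes from multiplicative relations among the
eigenvalues, for instance when the $A_j$ have finite order. A
solution need not be irreducible in this situation, and an
irreducible Fuchsian system can have reducible monodromy. We allow
all such relations, and assume only one of the following:
\begin{enumerate}
\item[(a)] no $C_j$ has the eigenvalue $-1$;
\item[(b)] three of the $C_j$ have neither of the eigenvalues $1$, $-1$.
\end{enumerate}
Theorem~\ref{thm:main} says that Crawley-Boevey's condition is then
necessary and sufficient for $\Sp(V)$ as well, unless the classes
are \emph{borderline}. Borderline classes occur only in case (a).
They satisfy $\sum\rk(A_j-1)=2\dim V$, and their expected number of
moduli
\[
D=\sum_j\dim C_j-2\dim\Sp(V)
\]
is at most $4$. We do not decide the borderline cases, nor those
outside (a) and (b). We do show that in both the answer can differ
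from the one for $\GL(V)$.

The plan of the proof resembles Baur's construction of
Richardson elements \cite{ba}. She starts from the line diagrams
for $\liea{gl}_N$ of \cite{bhrr} and makes them symmetric, so that
each line has a counterpart. She then shows that the resulting
element is generic by reading the dimension of its centralizer from
the columns of the diagram. We have $k$ diagrams, and we symmetrize
them simultaneously by realizing them as fibres of one spectral
curve. This gives a symplectic solution, which may be reducible and
may lie in smaller classes. A comparison of centralizer dimensions
then shows that it deforms to a solution without either defect.
Spectral curves were applied to the problem for $\GL(V)$ by Wen
\cite{we} and by Lee and Lee \cite{ll}. The final comparison is
modelled on \cite{cs}.

Throughout, the ground field is $\CC$ and $\dim V=N=2n>0$. We use
freely that conjugacy in $\Sp(V)$, and the closure order on its
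classes, are induced from $\GL(V)$, cf.\ \cite{cm}.

Section~\ref{se:diagrams} attaches a lattice vector to a tuple of
line diagrams. In Section~\ref{se:size} we prove a lower bound for
the number of moduli of solutions, valid for every reductive group.
Section~\ref{se:gl} collects what we need about $\GL(V)$. The main
theorem is in Section~\ref{se:sp}, and Section~\ref{se:limits}
contains the two counterexamples. The proof of a counting lemma is
given in the appendix.

\section{Line diagrams}\label{se:diagrams}

Let $\xi$ be an eigenvalue of a matrix $A$ and put
\[
d_l=\dim\ker(A-\xi)^l-\dim\ker(A-\xi)^{l-1}.
\]
Draw columns of $d_1\ge d_2\ge\dots$ dots and join the neighbours in
each row. This is the horizontal line diagram of \cite{ba}. Its rows
are the Jordan blocks of $A$ for $\xi$.

For each $j$ fix a finite set $\Xi_j\subset\CC^*$ which is closed
under inversion. Let $\Lambda$ be the lattice of integer vectors
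\[
\beta=(\beta_0,\beta_{j\xi l}),\qquad
1\le j\le k,\quad \xi\in\Xi_j,\quad 1\le l\le N+1,
\]
such that $\sum_{\xi,l}\beta_{j\xi l}=\beta_0$ for every $j$.
A \emph{solution} on a space $W$ of dimension at most $N$ is a tuple
$(A_j)$ in $\GL(W)$ with product one, such that the eigenvalues of
$A_j$ lie in $\Xi_j$. Its \emph{vector} has $\beta_0=\dim W$, and
$\beta_{j\xi l}$ is the height of column $l$ in the diagram of $A_j$
for $\xi$. The vector of a tuple of classes is defined in the same
way. Replacing $\xi$ by $\xi^{-1}$ gives an involution
$\beta\mapsto\beta^*$, which corresponds to passing to the dual
solution. We put
\begin{gather*}
\beta\cdot\gamma=(k-2)\beta_0\gamma_0-\sum_{j,\xi,l}
\beta_{j\xi l}\gamma_{j\xi l},\qquad
q(\beta)=\tfrac12\,\beta\cdot\beta,\qquad p(\beta)=q(\beta)+1,\\
2b(\beta)=(k-2)\beta_0+\sum_j\ \sum_{\xi\in\Xi_j\cap\{\pm1\}}\
\sum_l(-1)^l\beta_{j\xi l}.
\end{gather*}
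For $l\le N$ let $\rho_{j\xi l}\in\Lambda$ have the entry $-1$ at
$(j,\xi,l)$, the entry $1$ at $(j,\xi,l+1)$, and zeros elsewhere.
Adding it moves one dot to the next column. If $\beta$ is the vector
of a solution, then $\beta\cdot\rho_{j\xi l}$ is the number of rows
with exactly $l$ dots in the diagram of $A_j$ for $\xi$.

Let $o_j$ be the number of rows with an odd number of dots in the
diagrams of $A_j$ for $\pm1$. Then
$2b(\beta)=(k-2)\beta_0-\sum o_j$. The centralizer of $A_j$ in
$\GL(W)$ has dimension $c_j=\sum_{\xi,l}\beta_{j\xi l}^2$. If $A_j$
is symplectic or orthogonal, its centralizer in $\Sp(W)$ or
$\mathrm O(W)$ has dimension $\frac12(c_j+o_j)$ or
$\frac12(c_j-o_j)$ respectively, see \cite{kp}. In particular, if
$\alpha$ is the vector of $C_1,\dots,C_k$, then
\begin{equation}\label{eq:D}
D=q(\alpha)+b(\alpha).
\end{equation}

\begin{lm}\label{lm:moduli}
Up to isomorphism, the irreducible solutions with vector $\beta$
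form a family of dimension $2p(\beta)$. The symplectic ones form a
family of dimension $q(\beta)+b(\beta)$, and the orthogonal ones a
family of dimension $q(\beta)-b(\beta)$. In each case the family is
assumed to be non-empty.
\end{lm}

\begin{proof}
Let $H$ be the group in question. An irreducible tuple has scalar
centralizer. So the multiplication map from the product of the
classes is a submersion at this tuple, to $\SL(W)$ in the first
case and to $H$ in the others. Now insert the dimensions of the
centralizers and subtract the dimension of an $H$-orbit.
\end{proof}

\section{The number of moduli}\label{se:size}

In this section $G\subset\GL(V)$ is any connected reductive group.
Let $\pi$ be the quotient map of $\GL(V)^k$ by simultaneous
conjugation. Two tuples have the same image under $\pi$ exactly if
their semisimplifications are isomorphic.

\begin{thm}\label{thm:size}
Let $C_1,\dots,C_k$ be conjugacy classes of $G$, and let $Z_0$ be an
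irreducible component of
\[
Z=\{(A_j)\in\overline{C_1}\times\dots\times\overline{C_k}\mid
A_1\cdots A_k=1\}.
\]
Then $\dim\pi(Z_0)\ge\sum_j\dim C_j-2\dim G$.
\end{thm}

The point is that $Z_0$ may consist of reducible tuples. For
$\GL(V)$ an estimate of this kind is obtained in \cite{cs} from
representations of quivers. We use isotropy instead.

Tangent vectors to a group are identified with elements of its Lie
algebra by right translation. Let $A$ lie in a class $C$ of $G$ and
put $a=\Ad A$. Then $T_AC=(1-a)\liea g$. The trace form is
non-degenerate on $\liea g$, so
\[
\chi\bigl((1-a)x,v\bigr)=\tr(xv)
\]
defines a non-degenerate bilinear form on $T_AC$. It is the
restriction of the corresponding form for $\GL(V)$, and it satisfies
\begin{equation}\label{eq:chi}
\chi\bigl(u,(1-a)y\bigr)=-\tr\bigl(a^{-1}(u)\,y\bigr).
\end{equation}
The next lemma is a group version of the well-known isotropy of
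orbital varieties, cf.\ \cite[\S3.3]{cg}.

\begin{lm}\label{lm:local}
Let $P=LU$ be a parabolic subgroup of $\GL(V)$ and $\liea n$ the Lie
algebra of its unipotent radical $U$. Let $C$ be a class of
$\GL(V)$, and $B\colon S\to C\cap P$ a morphism from an irreducible
variety. If $u,v$ lie in the image of $dB$ at a general point of
$S$ and $u\in\liea n$, then $\chi(u,v)=0$.
\end{lm}

\begin{proof}
By generic smoothness we may replace $S$ by any irreducible variety
which dominates it. Put $a=\Ad B(s)$.

First let $P$ be a Borel subgroup. The diagonal of $B(s)$ is
constant, so $u,v\in\liea n$. We may assume that
$B(s)=g(s)B_0g(s)^{-1}$ with $B_0\in P$ fixed, and that
$g(s)=g_1(s)wg_2(s)$ with $g_i(s)\in P$ and a fixed permutation
matrix $w$. The Borel subgroup $P'=g_1wP(g_1w)^{-1}$ contains $B(s)$.
Let $\liea n'$ be the nilradical of its Lie algebra $\liea p'$.
Differentiation gives
\[
u=(1-a)(x+x'),\quad v=(1-a)(y+y'),\qquad
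x,y\in\liea p,\quad x',y'\in\liea p'.
\]
The vectors $u'=(1-a)x'$ and $v'=(1-a)y'$ lie in
$\liea n\cap\liea n'$. By \eqref{eq:chi},
\[
\chi(u,v)=\tr(xv)+\tr(x'v')-\tr\bigl(a^{-1}(u')y\bigr)=0.
\]

Now let $P$ be arbitrary. The projections of the $B(s)$ to $L$ lie
in finitely many classes of $L$. So we may assume that
$B(s)=g(s)B'(s)g(s)^{-1}$, where $g(s)\in L$ and $B'$ takes its
values in one coset of $U$. This coset lies in a Borel subgroup.
Hence $u=(1-a)x+u'$ and $v=(1-a)y+v'$, where $x,y\in\liea l$,
$u',v'\in\liea n$ and $\chi(u',v')=0$. Therefore
$\chi(u,v)=\tr(xv')-\tr(a^{-1}(u)y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Counting equations gives $\dim Z_0\ge\sum\dim C_j-\dim G$. A dense
open subset of $Z_0$ lies in a product of classes
$C_j'\subset\overline{C_j}$. Let $A$ be a general point of $Z_0$, and
put
\[
E=\bigoplus_jT_{A_j}C_j',\qquad T=T_AZ_0\subset E,\qquad
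K=\ker(d\pi|_T).
\]
The codimension of $K$ in $T$ is $\dim\pi(Z_0)$. Write
$a_j=\Ad A_j$ and $h_j=a_1\cdots a_j$. For $u\in E$ put
$U_j=\sum_{i\le j}h_{i-1}u_i$, and define
\[
\Omega(u,v)=\sum_j\chi(u_j,v_j)+\sum_j\tr\bigl(U_{j-1}\,h_{j-1}(v_j)\bigr).
\]
This is a formula for the cup product on parabolic cohomology,
cf.\ \cite{ghjw}. It is block triangular with non-degenerate
diagonal blocks, so it is non-degenerate on $E$. We claim that
$\Omega(K,T)=0$. The claim gives
$\dim K+\dim T\le\dim E\le\sum\dim C_j$, and hence
\[
\dim\pi(Z_0)\ge2\dim Z_0-\sum\dim C_j\ge\sum\dim C_j-2\dim G.
\]

We prove the claim inside $\GL(V)$. Call $u$ a cocycle if $U_k=0$.
All vectors in $T$ are cocycles, and so are the infinitesimal
conjugations $\partial x=((1-a_j)x)_j$, where $x\in\liea{gl}(V)$.
For a cocycle $u$ we find, using \eqref{eq:chi} in the second line,
\begin{align*}
\Omega(\partial x,u)&=\tr(xU_k)=0,\\
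\Omega(u,\partial x)&=\sum_j\bigl(\tr(U_{j-1}\,h_{j-1}(x))
-\tr(U_j\,h_j(x))\bigr)=0.
\end{align*}
So the values of $\Omega$ on a family of tuples with product one do
not change if the family is conjugated by a variable element of
$\GL(V)$.

Composition series provide a parabolic subgroup $P=LU$ of $\GL(V)$
and an irreducible component $S$ of
\[
\{(g,A)\in\GL(V)\times Z_0\mid
B=gAg^{-1}\in P^k\text{ has irreducible diagonal blocks}\}
\]
which dominates $Z_0$. The group $L$ acts on $S$ by left
multiplication on $g$. Let $\overline B\colon S\to L^k$ be the block
diagonal part of $B$. By the Jordan--H\"older theorem, the fibres of
$\pi$ on $\overline B(S)$ are finite unions of $L$-orbits.

Lift a vector of $K$ and a vector of $T$ to a general point of $S$.
The image of the first lift under $d\overline B$ is tangent to the
$L$-orbit. We can therefore change this lift, by the action of
$\liea l$, so that its image is zero. The images $u,v$ of the two
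lifts under $dB$ now satisfy $u_j\in\liea n$ and $v_j\in\liea p$.
The second sum in $\Omega(u,v)$ vanishes because $\liea n$ is
orthogonal to $\liea p$. The first vanishes by Lemma~\ref{lm:local}.
\end{proof}

\section{The general linear group}\label{se:gl}

For each $j$, order $\Xi_j$ and list the pairs $(\xi,l)$
lexicographically. Given $\beta\in\Lambda$, write $\beta_0$ at the
centre of a star with $k$ arms. Along arm $j$, subtract the entries
$\beta_{j\xi l}$ one after another, omitting the final zero. This
identifies $\Lambda$ with the root lattice of the star, and
$\beta\cdot\gamma$ with the negative of the Cartan form. The
$\rho_{j\xi l}$ are simple roots. Real roots have
$\beta\cdot\beta=-2$ and imaginary roots have $\beta\cdot\beta\ge0$.

\begin{defn}
A positive root $\beta$ is \emph{admissible} if
$\prod_{j,\xi,l}\xi^{\beta_{j\xi l}}=1$. The set $\Sigma$ consists of
the admissible roots $\alpha$ such that $p(\alpha)>\sum p(\beta_i)$
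whenever $\alpha$ is a sum of two or more admissible roots $\beta_i$.
\end{defn}

\begin{thm}[\cite{cs,ch,sh}]\label{thm:gl}
A tuple of classes of a general linear group contains an irreducible
solution if and only if its vector lies in $\Sigma$.
\end{thm}

Sufficiency is in \cite{cs}, and so is the fact that the vector of
an irreducible solution is an admissible root. We also need a
statement about sums. It follows from Kac's theorem, which gives an
indecomposable tuple of flags, together with \cite[Theorem~3.3]{c1}.

\begin{thm}\label{thm:flags}
Let $\alpha$ be a positive root with $\alpha_0=N$, and let
$\lambda_{j\xi}\in\CC$ satisfy
$\sum\lambda_{j\xi}\alpha_{j\xi l}=0$. Then there are
$X_1,\dots,X_k\in\liea{gl}(V)$ with sum zero such that each $X_j$
preserves a descending flag whose successive quotients have the
dimensions $\alpha_{j\xi l}$, and acts on them by the scalars
$\lambda_{j\xi}$.
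\end{thm}

A \emph{piece} is either the vector of an irreducible solution or
one of the $\rho_{j\xi l}$. All pieces are admissible roots.

\begin{lm}\label{lm:scott}
Two pieces satisfy $\beta\cdot\gamma\ge0$, unless $\beta=\gamma$ is a
real root. Two irreducible solutions with the same real root as
vector are isomorphic.
\end{lm}

\begin{proof}
Let $W,W'$ be non-isomorphic irreducible solutions with vectors
$\beta,\gamma$. The module $\Hom(W,W')$ has no invariants or
coinvariants. By Scott's inequality \cite{sc}, the codimensions of
the fixed spaces of the $A_j$ on it add up to at least
$2\beta_0\gamma_0$. The fixed space of $A_j$ has dimension
$\sum_{\xi,l}\beta_{j\xi l}\gamma_{j\xi l}$, so
$\beta\cdot\gamma\ge0$. The product of $\beta$ with $\rho_{j\xi l}$ is
a number of rows, and the product of two distinct simple roots is
$0$ or $1$.
\end{proof}

The additive form of the next lemma is part of \cite[Theorem~5.6]{c1}.

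\begin{lm}\label{lm:two}
Let $\alpha\in\Sigma$ and $\alpha=\gamma+\gamma'$, where $\gamma$ and
$\gamma'$ are non-empty sums of admissible roots. Then
$\gamma\cdot\gamma'\ge2$.
\end{lm}

\begin{proof}
If $\beta,\beta'$ are positive roots with $\beta\cdot\beta'>0$, then
$\beta+\beta'$ is a root. If one of them is real, this follows from
root strings. If both are imaginary, they stay positive under the
Weyl group, and a conjugate of $\beta+\beta'$ of minimal height lies
in the fundamental region.

Write $\gamma=\sum\beta_i$ with as few admissible roots as possible.
Then $\beta_i\cdot\beta_{i'}\le0$ for $i\ne i'$, and so
$p(\gamma)\le\sum p(\beta_i)$. The same applies to $\gamma'$. As
$\alpha\in\Sigma$, we get $p(\alpha)>p(\gamma)+p(\gamma')$. On the
other hand $p(\alpha)=p(\gamma)+p(\gamma')+\gamma\cdot\gamma'-1$.
\end{proof}

\section{Irreducible solutions for the symplectic groups}\label{se:sp}

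Let $C_1,\dots,C_k$ be classes of $\Sp(V)$ which satisfy (a) or (b).
If both hold, we regard them as belonging to case (a). We take for
$\Xi_j$ the set of eigenvalues of $C_j$, and in case (a) we adjoin
$1$. Let $\alpha=\alpha^*$ be the vector of the classes, and let $Z$
be the variety of Theorem~\ref{thm:size}.

\begin{defn}
The classes are \emph{borderline} if they belong to case (a) and all
of the following hold for $A_j\in C_j$.
\begin{enumerate}
\item[(i)] $\sum_j\rk(A_j-1)=2N$.
\item[(ii)] All Jordan blocks of the $A_j$ for the eigenvalue $1$
have odd size.
\item[(iii)] $\alpha=\gamma+\gamma^*$, where $\gamma$ is a sum of
admissible roots and $\gamma\cdot\gamma^*=2$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:main}
Let $C_1,\dots,C_k$ be conjugacy classes of $\Sp(V)$ which satisfy
{\rm(a)} or {\rm(b)} and are not borderline. Then the following are
equivalent.
\begin{enumerate}
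\item There is an irreducible tuple $(A_j)$ with $A_j\in C_j$ and
$A_1\cdots A_k=1$.
\item There is such a tuple in the classes of $\GL(V)$ which contain
the $C_j$.
\item The vector $\alpha$ lies in $\Sigma$.
\end{enumerate}
\end{thm}

Before the proof we record two cases in which the hypotheses are
easy to check.

\begin{cor}\label{cor:dim}
If no $C_j$ has the eigenvalue $-1$ and $D>4$, then {\rm(1)},
{\rm(2)} and {\rm(3)} are equivalent.
\end{cor}

\begin{proof}
Suppose the classes are borderline. Conditions (i) and (ii) give
$b(\alpha)=0$. The form is negative definite on the vectors with
$\beta_0=0$, so (iii) gives
$D=q(\alpha)=q(\gamma-\gamma^*)+2\gamma\cdot\gamma^*\le4$.
\end{proof}

\begin{cor}
Assume {\rm(a)} or {\rm(b)}, and put $r_j=\min_\xi\rk(A_j-\xi)$ for
$A_j\in C_j$. If $\sum r_j>2N$, then {\rm(1)} holds.
\end{cor}

\begin{proof}
The classes are not borderline. The criterion of \cite{cs} holds for
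any order of the eigenvalues along an arm, so we may list the
columns by decreasing height. The resulting vector lies in the
fundamental region and is not orthogonal to the central simple
root. By \cite[\S5]{c2} it satisfies $p(\alpha)>\sum p(\beta_i)$ for
every decomposition into two or more positive roots. Thus (2) holds.
\end{proof}

The theorem rests on two lemmas. The first symmetrizes a solution
for $\liea{gl}(V)$. It uses the spectral correspondence \cite{bnr},
Hitchin's version of it for symplectic groups \cite{hi}, and a
modification of line bundles due to Mumford \cite{mu}.

\begin{lm}\label{lm:nonempty}
If $\alpha$ is a root, then $Z$ is not empty.
\end{lm}

\begin{proof}
\underline{Case (b)}: The assertion does not depend on the order of
the classes, so let $C_1,C_2,C_3$ have no eigenvalue $\pm1$. The
closure of $C_j$ contains a diagonal element of
$\SL_2^n\subset\Sp(V)$. Hence it suffices to treat semisimple
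classes of $\SL_2$. Choose $A_3,\dots,A_k$ such that
$M=A_3\cdots A_k$ is not central. In a basis in which the lower left
entry of $M$ is non-zero, $\tr(A_2M)$ takes every value as $A_2$ runs
through the upper triangular elements of $C_2$. So we can arrange
that $(A_2M)^{-1}\in C_1$.

\underline{Case (a)}: Since $\alpha$ is a root and $N\ge2$, we have
$k\ge3$. Since $-1\notin\Xi_j$, we can choose numbers
$\lambda_{j\xi}$ with $\exp(2\pi i\lambda_{j\xi})=\xi$ and
$\lambda_{j\xi^{-1}}=-\lambda_{j\xi}$. Then
$\sum\lambda_{j\xi}\alpha_{j\xi l}=0$, and the matrices of
Theorem~\ref{thm:flags} satisfy
\begin{equation}\label{eq:ker}
\dim\ker(X_j-\lambda_{j\xi})^l\ \ge\
\alpha_{j\xi1}+\dots+\alpha_{j\xi l}
\qquad\text{for all }j,\xi,l.
\end{equation}
We will find $Y_j\in\liea{sp}(V)$ with sum zero which also satisfy
\eqref{eq:ker}.

\emph{Step 1: a symmetric curve.} Choose distinct
$z_1,\dots,z_k\in\CC$, and put $h(z)=\prod(z-z_j)$ and
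\[
f(z,y)=\det\Bigl(y-\sum_j\frac{h(z)}{z-z_j}X_j\Bigr).
\]
The coefficient of $y^{N-i}$ has degree at most $i(k-2)$ in $z$.
For given $j,\xi$ use the coordinates $t=z-z_j$ and
$\eta=y-h'(z_j)\lambda_{j\xi}$. Let $\nu_{j\xi l}$ be the monomial
valuation which gives $t$ the weight $l$ and $\eta$ the weight $1$.

Let $\mu_1,\mu_2,\dots$ be the sizes of the Jordan blocks of $X_j$ for
$\lambda_{j\xi}$. After row and column operations over
$\CC[[\eta]]$, the matrix defining $f$ is congruent modulo $t$ to
$\operatorname{diag}(\eta^{\mu_1},\eta^{\mu_2},\dots,1,\dots,1)$.
Hence $\nu_{j\xi l}(f)\ge\sum_i\min(l,\mu_i)$, and \eqref{eq:ker}
gives
\begin{equation}\label{eq:val}
\nu_{j\xi l}(f)\ \ge\ \alpha_{j\xi1}+\dots+\alpha_{j\xi l}.
\end{equation}
As $\alpha=\alpha^*$, the polynomial $f(z,-y)$ satisfies
\eqref{eq:val} too. So does
\[
f^+(z,y)=\tfrac12\bigl(f(z,y)+f(z,-y)\bigr).
\]
This polynomial is even in $y$, it is monic because $N$ is even, and
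it obeys the same degree bounds as $f$.

\emph{Step 2: the diagrams of a factor.} Let $g$ be a monic
irreducible factor of $f^+$. Let $z\colon X\to\PP^1$ be the smooth
projective model of the curve $g=0$. Let $\mathcal L$ be a line
bundle on $X$ with $H^0=H^1=0$, for example a general one of degree
$\operatorname{genus}(X)-1$. Then $z_*\mathcal L=W\otimes\cO(-1)$ for
a space $W$ of dimension $\deg_yg$. By the degree bounds,
multiplication by $y\,dz/h(z)$ is an endomorphism-valued form with at
most simple poles at the $z_j$ and no other pole. So it equals
$\sum Y_j\,dz/(z-z_j)$, where $Y_j\in\liea{gl}(W)$ and $\sum Y_j=0$.

The operator $Y_j$ is multiplication by $y/h'(z_j)$ on the fibre of
$z_*\mathcal L$ at $z_j$. Consider a point of $X$ above $z_j$, with
local coordinate $s$, at which $t$ and $\eta$ have the orders $e$ and
$m$, where $0\le m\le\infty$. It contributes $\CC[s]/(s^e)$ to the
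fibre, and $\eta$ acts as $s^m$ up to a unit. For $m>0$ this is the
horizontal line diagram on the dots $1,s,\dots,s^{e-1}$ which joins
$s^i$ to $s^{i+m}$. In all cases the kernel of $\eta^l$ has dimension
$\min(e,lm)$. The same point accounts for $e$ Puiseux roots
$\eta=\eta_i(t)$ of $g$, each of order $m/e$. Each factor
$\eta-\eta_i(t)$ has valuation $\min(1,lm/e)$. Summing over the
points gives
\begin{equation}\label{eq:factor}
\dim\ker(Y_j-\lambda_{j\xi})^l=\nu_{j\xi l}(g).
\end{equation}

\emph{Step 3: counterparts.} The irreducible factors of $f^+$ which
are not even can be grouped in pairs $g(z,y)$, $\pm g(z,-y)$. This
includes the factor $y$, whose multiplicity is even. To such a pair
we attach the symplectic space $W\oplus W^*$, on which
\eqref{eq:factor} holds for the product of the two factors.

Now let $g$ be even, and let $\sigma$ be the involution $y\mapsto-y$
of $X$. The form $\theta=y\,dz$ satisfies $\sigma^*\theta=-\theta$, so
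it has even order at each fixed point of $\sigma$. Therefore
$\operatorname{div}\theta=\Delta+\sigma\Delta$ for some divisor
$\Delta$. The bundle $\mathcal L=\cO(\Delta)$ has $h^0=h^1$. Suppose
that this number $c$ is positive, and let $x\in X$ be general. By
Serre duality $h^1(\Delta+\sigma x)=h^0(\Delta-x)=c-1$. Thus
$H^0(\Delta+\sigma x)=H^0(\Delta)$, and
$h^0(\Delta+\sigma x-x)=c-1$. Replacing $\Delta$ by
$\Delta+\sigma x-x$ does not change $\Delta+\sigma\Delta$. So we may
assume that $c=0$.

By duality for the finite map $z$, the pairing
\[
z_*\mathcal L\times z_*\mathcal L\to\omega_{\PP^1}=\cO(-2),\qquad
(u,v)\mapsto\operatorname{Tr}\bigl(u\,\sigma^*(v)\,\theta\bigr),
\]
is perfect. It is alternating, and multiplication by $y$ is skew for
it. Hence $W$ is symplectic and $Y_j\in\liea{sp}(W)$.

The orthogonal sum of all these spaces has dimension $N$, and we
identify it with $V$. By \eqref{eq:factor} and by \eqref{eq:val} for
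$f^+$, the resulting $Y_j\in\liea{sp}(V)$ satisfy \eqref{eq:ker}.

\emph{Step 4: monodromy.} Taking $l=N+1$ in \eqref{eq:ker} shows that
the eigenvalues of $Y_j$ are the $\lambda_{j\xi}$, with the
multiplicities $\sum_l\alpha_{j\xi l}$. No two of them differ by a
non-zero integer. The system $dv=\sum Y_jv\,dz/(z-z_j)$ is regular at
infinity. Its monodromy is thus a tuple $(A_j)$ in $\Sp(V)$ with
product one, and $A_j$ is conjugate to $\exp(2\pi iY_j)$. By
\eqref{eq:ker}, $A_j\in\overline{C_j}$.
\end{proof}

The second lemma concerns the ways in which a point $A$ of $Z$ can
be degenerate. The semisimplification $A'$ of $A$ is a limit of
$\Sp(V)$-conjugates of $A$, so it lies in $Z$. It is an orthogonal
sum of irreducible symplectic solutions and of pairs $W\oplus W^*$,
where $W$ is irreducible and not symplectic. Its vector is
$\alpha-\sum n_{j\xi l}\rho_{j\xi l}$, where
\[
n_{j\xi l}=\dim\ker(A_j'-\xi)^l-
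(\alpha_{j\xi1}+\dots+\alpha_{j\xi l})\ \ge0.
\]
List the vectors of the irreducible summands of $A'$, with
repetitions, and add $n_{j\xi l}$ copies of each $\rho_{j\xi l}$. This
gives a decomposition into pieces,
\[
\alpha=\beta_1+\dots+\beta_r.
\]
Let $I$ be the set of indices of the irreducible symplectic summands
with $\beta_i\cdot\beta_i\ge0$. We call $(\beta_1,\dots,\beta_r;I)$ the
\emph{type} of $A$, and put
\[
D_i=q(\beta_i)+b(\beta_i)\quad(i\in I),\qquad
D_i=p(\beta_i)\quad(i\notin I).
\]

\begin{lm}\label{lm:count}
Let $\alpha\in\Sigma$. If $Z$ contains a point whose type has $r\ge2$
and $\sum D_i\ge D$, then the classes are borderline.
\end{lm}

This is a computation in $\Lambda$, which is carried out in the
appendix.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (1) implies (2), and (2) implies (3) by Theorem~\ref{thm:gl}.
Assume (3). By Lemma~\ref{lm:nonempty} and Theorem~\ref{thm:size},
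the set $\pi(Z)$ is non-empty and has dimension at least $D$.

There are finitely many types. By Lemma~\ref{lm:moduli}, the points
of a given type have an image of dimension at most $\sum D_i$ under
$\pi$. Here a pair $W\oplus W^*$ contributes
$2p(\beta)=p(\beta)+p(\beta^*)$, and a real root contributes nothing.
So $Z$ contains a point $A$ whose type has $\sum D_i\ge D$. By
Lemma~\ref{lm:count} this type has $r=1$. This means that $A$ is
irreducible and has vector $\alpha$, so that $A_j\in C_j$ for all $j$.
\end{proof}

\section{The remaining classes}\label{se:limits}

Neither hypothesis of Theorem~\ref{thm:main} can simply be dropped.
Both examples consist of three semisimple classes of $\Sp_4$, which
we specify by their eigenvalues. The numbers $x,y,z\in\CC^*$ are
multiplicatively independent.

A positive root with $\beta_0>0$ has non-negative entries, and an
admissible root with $\beta_0=0$ is a sum of vectors $\rho_{j\xi l}$.
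For semisimple classes the linear form $\sum(l-1)\beta_{j\xi l}$
vanishes on $\alpha$. It follows that the terms of any decomposition
of $\alpha$ into admissible roots satisfy $\beta_0>0$ and
$0\le\beta_{j\xi l}\le\alpha_{j\xi l}$.

\begin{ex}
Take the eigenvalues
\[
(1,1,x,x^{-1}),\qquad(1,1,-x,-x^{-1}),\qquad(y,y^{-1},-y,-y^{-1}).
\]
Condition (a) holds. The vector $\alpha$ is conjugate under the Weyl
group to the minimal imaginary root of $\tilde E_6$, so
$p(\alpha)=1$. An imaginary root in a proper decomposition of
$\alpha$ would have $\beta_0=3$. It cannot be admissible, because the
product of its eigenvalues contains an odd power of $y$. So
$\alpha\in\Sigma$, and there is an irreducible solution in $\GL_4$.

Let $(A_1,A_2,A_3)$ be a solution in $\Sp_4$. Let $v,v'$ be
eigenvectors of $A_1$ for $x,x^{-1}$, and let $w,w'$ be eigenvectors
of $A_2$ for $-x,-x^{-1}$. Denote the spectral projections to $\CC v$
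and $\CC w$ by $P$ and $Q$, and their adjoints by $P^*$ and $Q^*$. Then
\[
A_1=1+(x-1)P+(x^{-1}-1)P^*,\qquad A_2=1-(x+1)Q-(x^{-1}+1)Q^*.
\]
Using $\tr PQ=\tr P^*Q^*$ and $\tr PQ^*=\tr P^*Q$ we obtain
\[
0=\tr A_3^{-1}=\tr A_1A_2=-(x-x^{-1})^2\tr PQ.
\]
Hence $\langle v',w\rangle\langle w',v\rangle=0$. If the first factor
vanishes, the span of $v'$ and $w$ is invariant. If the second
vanishes, the span of $v$ and $w'$ is invariant. So there is no
irreducible solution in $\Sp_4$. By Theorem~\ref{thm:main} these
classes are borderline.
\end{ex}

\begin{ex}
Take the eigenvalues
\[
(1,1,-1,-1),\qquad(1,1,x,x^{-1}),\qquad(y,y^{-1},z,z^{-1}).
\]
Here $\alpha$ is a real root. In a proper decomposition into
admissible roots, each term would have $\beta_0=2$ and a single
eigenvalue for $j=1$. Such a vector has $\beta\cdot\beta\le-4$ and is
not a root. So there is an irreducible solution in $\GL_4$. But
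$D=4+6+8-20<0$, and by Lemma~\ref{lm:moduli} there is none in $\Sp_4$.
\end{ex}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lm:count}]
Let $\cF$ consist of the $\rho_{j\xi l}$ with $\xi=\pm1$ and $l$ even.
In case (a) we also include the vector $\rho_0$ of the trivial
one-dimensional solution. The elements of $\cF$ are pairwise
orthogonal real roots. Let $\Phi$ be their sum. The definition of $b$
gives
\[
2b(\beta)=\beta\cdot\Phi+\ell(\beta),
\]
where $\ell=0$ in case (a), and
$\ell(\beta)=(k-2)\beta_0-\sum_{j}\sum_{\xi=\pm1}\beta_{j\xi1}$ in
case (b). In case (b) at most $k-3$ indices $j$ contribute to the
sum. So in both cases $\ell\ge0$ on all pieces and $\ell=0$ on $\cF$,
and in case (b) we have $\ell(\alpha)\ge N$.

Every $\rho\in\cF$ occurs an even number of times among the
$\beta_i$. For $\rho_0$ this holds because the trivial solution is not
symplectic. For $\rho_{j\xi l}$ it holds because odd Jordan blocks for
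$\xi=\pm1$ come in pairs, so that $n_{j\xi l}$ is even for even $l$.

Put $e_i=\beta_i\cdot(\alpha-\beta_i)$. Lemma~\ref{lm:two} gives
$e_i\ge2$. Hence $\alpha\cdot\rho\ge0$ for those $\rho\in\cF$ which
occur among the $\beta_i$. For the other $\rho\in\cF$ the same
inequality follows from Lemma~\ref{lm:scott}. Thus $b(\alpha)\ge0$.
Since $q(\alpha)=\sum_i(q(\beta_i)+e_i/2)$, formula \eqref{eq:D} yields
\[
D-\sum_iD_i=\sum_ig_i,\qquad\text{where}\quad
g_i=\begin{cases}e_i/2&i\in I,\\
e_i/2-1+b(\beta_i)&i\notin I.\end{cases}
\]
By assumption $\sum g_i\le0$.

\noindent\underline{(1) The set $I$ is empty.}
Let $\zeta$ be the sum of the distinct elements of $\cF$ which occur
among the $\beta_i$. For $i\notin I$ we have
$g_i\ge b(\beta_i)\ge\beta_i\cdot\zeta/2$, by Lemma~\ref{lm:scott}.
For $i\in I$ all terms of
$e_i=\sum_{i'\ne i}\beta_i\cdot\beta_{i'}$ are non-negative, and each
summand of $\zeta$ occurs at least twice. So
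$g_i\ge\max(1,\beta_i\cdot\zeta)>\beta_i\cdot\zeta/2$. If $I$ were not
empty, we would get $\sum g_i>\alpha\cdot\zeta/2\ge0$.

We now have $\sum g_i=b(\alpha)+\sum(e_i/2-1)$. Therefore
$b(\alpha)=0$, and $e_i=2$ for all $i$. So we are in case (a), and
$\alpha\cdot\rho=0$ for all $\rho\in\cF$. This gives conditions (i)
and (ii) in the definition of borderline classes.

\noindent\underline{(2) The pieces form an extended Dynkin diagram.}
Define a graph $\Gamma$ as follows. Each distinct real root among the
$\beta_i$ gives one vertex $v$, whose mark $m_v$ is its multiplicity.
Each index $i$ with $\beta_i$ imaginary gives one vertex with mark
$1$. Distinct vertices $v,v'$ are joined by $\beta_v\cdot\beta_{v'}$
edges. By Lemma~\ref{lm:two} the graph is connected. The equations
$e_i=2$ say that
\[
\sum_{v'\ne v}m_{v'}\,\beta_v\cdot\beta_{v'}=2m_v\qquad\text{for all }v.
\]
Hence $\Gamma$ is an extended Dynkin diagram, and $m$ is $c$ times its
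standard marking \cite[Chapter~4]{ka}. If $c\ge2$, then all
$\beta_i$ are real and $\alpha=c\alpha'$ with
$\alpha'\cdot\alpha'=0$, contrary to Lemma~\ref{lm:two}. So $c=1$.

Duality induces an involution of $\Gamma$. On the imaginary vertices
it exchanges the two members of each pair $W\oplus W^*$. We will use
the congruence
\begin{equation}\label{eq:parity}
\beta\cdot\beta^*\equiv(k-2)\beta_0+\sum_{j,l}\beta_{j1l}
\equiv\beta\cdot\Phi\pmod2 .
\end{equation}
Note also that any $\rho\in\cF$ with $\beta_v\cdot\rho>0$ for some $v$
is itself a vertex, since $\alpha\cdot\rho=0$.

\noindent\underline{(3) No vertex is fixed.}
Let $v$ be a fixed vertex with $\beta_v\notin\cF$. We claim that
$\beta_v\cdot\Phi\ge2$. This is clear if $\beta_v=\rho_{j1l}$ with $l$
odd. Otherwise $\beta_v$ is the vector of an irreducible solution,
which is self-dual by Lemma~\ref{lm:scott}. We have $q(\beta_v)=-1$
and $b(\beta_v)\ge0$. By Lemma~\ref{lm:moduli} this solution is not
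orthogonal. So it is symplectic, and $b(\beta_v)\ge1$ as claimed.

Suppose that there is a fixed vertex. Then some $\rho\in\cF$ is a
vertex. Its mark is even, so $\Gamma$ is a tree, and the fixed
vertices form a subtree $\Gamma_0$. Suppose that a vertex in $\cF$ has
a neighbour $v$ outside $\Gamma_0$. As $\Gamma$ has no cycles, $v$ is
adjacent neither to $v^*$ nor to a second fixed vertex. Then
$\beta_v\cdot\beta_v^*=0$ and $\beta_v\cdot\Phi=1$, contrary to
\eqref{eq:parity}.

Thus the vertices in $\cF$ have all their neighbours in $\Gamma_0$,
and by the claim the other vertices of $\Gamma_0$ have at least two
neighbours in $\Gamma_0$. So $\Gamma_0$ has at least two ends, and
these are ends of $\Gamma$ with even marks. But an extended Dynkin
diagram has at most one such end.

\noindent\underline{(4) Conclusion.}
By (3) no element of $\cF$ is a vertex. So $\beta_v\cdot\Phi=0$, and
$\beta_v\cdot\beta_v^*$ is even for all $v$. An involution of a tree
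without fixed vertices reverses an edge, so $\Gamma$ is not a tree.
Hence it is a cycle of even length $2s$ with all marks equal to $1$,
and the involution exchanges opposite vertices. Let $\gamma$ be the
sum of the pieces at $s$ consecutive vertices. Then
$\alpha=\gamma+\gamma^*$ and $\gamma\cdot\gamma^*=2$, which is
condition (iii).
\end{proof}

\end{document}
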